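\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\kk}{\mathtt{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Fib}{\mathcal{F}ib}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\LDec}{\operatorname{LDec}}
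\newcommand{\Shift}{\operatorname{Shift}}
\newcommand{\RelCat}{\mathrm{RelCat}}
\newcommand{\spse}{\mathsf{SpSe}}
\newcommand{\espse}{\mathsf{ESpSe}}
\newcommand{\Ccat}{\mathsf{C}}
\newcommand{\Mcat}{\mathsf{M}}
\newcommand{\cl}[2]{{#1}\text{-}\mathrm{#2}}

\title{Spectral sequences via generating cofibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Livernet and Whitehouse that extended
spectral sequences form a model category, in which spectral sequences sit as a
homotopically full subcategory and hence as a fibrant relative category. No
presheaf category and no transfer of model structures is used. We write down
generating cofibrations, and a single application of the recognition theorem
produces both of their families of model structures. The same lifting lemmas
give bicompleteness. It follows in addition that all these model categories are
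combinatorial. We also construct the two d\'ecalage functors directly, and
show that spectral sequences with the quasi-isomorphisms on page $r$ form a
fibrant relative category for every $r$, not only for $r=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the homotopy theory of the category $\spse$ of spectral
sequences, with weak equivalences the class $\Ee_r$ of maps that are
quasi-isomorphisms on page $r$. The subject was begun by Livernet and
Whitehouse in~\cite{LW24}. As $\spse$ lacks kernels and cokernels, they went
on in~\cite{LW} to enlarge it to the category $\espse$ of \emph{extended
spectral sequences}, where each page comes with a map, not necessarily
invertible, to the homology of the page before.

Their main theorem~\cite[Theorem 7.3.6]{LW} states that, for each $r\geq 0$,
there is a model category $\espse'_r$ on $\espse$ with the following classes.
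The fibrations are the maps that are surjective on pages $0,\dots,r$. The weak
equivalences are the maps that are quasi-isomorphisms on page $r$ and
isomorphisms on all later pages. From this and a theorem of
Meier~\cite{Meier} they deduce that $(\spse,\Ee_0)$ is fibrant in the
Barwick--Kan model structure on relative categories~\cite{BK}, and so models an
infinity-category of spectral sequences.

The proof in~\cite{LW}, which is the only one we know of, has several stages.
A category of linear presheaves is introduced, and $\espse$ is identified with
a reflective subcategory of it; this gives completeness. A model structure is
transferred from complexes to presheaves, modified there, and transferred again
to give a model category $\espse_r$, whose weak equivalences involve page $r$
alone. Finally the axioms for $\espse'_r$ are verified with the help of
$\espse_r$.
\medskip

We replace all of these stages by two lifting statements inside $\espse$. The
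first, Proposition~\ref{P:page}, says that for a map which is surjective below
page $s$, lifting against discs and spheres can be decided on page $s$ alone.
The second, Lemma~\ref{L:inj}, says that if a map is injective on the homology
of page $s-1$, then its injectivity on page $s$ is a lifting property. The test
object here is a single copy of the ground ring placed on page $s$.

The second statement is the new ingredient, and it is used twice. It shows that
the discs form a strong generator, so that $\espse$ is locally finitely
presentable and in particular complete (Theorem~\ref{T:lfp}). It also turns the
condition ``isomorphism on all later pages'', for a fibration, into a lifting
property. The acyclic fibrations are then visibly determined by a set of maps,
and the recognition theorem for cofibrantly generated model categories yields
$\espse_r$ and $\espse'_r$ together (Theorem~\ref{T:main}). The entire proof of
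the main theorem consists of Sections~\ref{S:espse} and~\ref{SS:main}. It shows
moreover that $\espse'_r$ is cofibrantly generated, which is not asserted
in~\cite{LW}.
\medskip

The remaining sections recover the consequences drawn in~\cite{LW}. We obtain
the two adjoints of the shift functor from their universal properties, then the
Quillen equivalences between the structures for different $r$
(Proposition~\ref{P:compare}), and then the theorem on relative categories
(Theorem~\ref{T:relcat}). In~\cite{LW}, the relative category $(\spse,\Ee_r)$
with $r\geq1$ is given $(\spse,\Ee_0)$ as a fibrant replacement.
Theorem~\ref{T:allr} shows that it is already fibrant. We do not revisit the
results of~\cite{LW} on the presheaf category itself, on filtered complexes, on
the description of cofibrations or on non-existence of model structures.
\medskip

Several ingredients come from earlier work, although we prove everything that
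we use about spectral sequences. The discs, the compatible sequences and the
argument for Lemma~\ref{L:witness} are from~\cite[Section 5.5]{LW24}, where
spectral sequences are treated. The functors $\Kk_s$, the computation of
colimits, the shift and d\'ecalage functors and the appeal to Meier's theorem
are from~\cite{LW}; d\'ecalage for filtered complexes goes back to
Deligne~\cite{Del}. The pattern of generating sets indexed by pages, fed into
the recognition theorem, is that of Cirici, Egas Santander, Livernet and
Whitehouse for filtered complexes and bicomplexes~\cite{CELW}.
\medskip

Section~\ref{S:prelim} states the general results that we quote.
Section~\ref{S:espse} proves the lifting statements and bicompleteness.
Section~\ref{S:dec}, which is not needed for the main theorem, deals with shift
and d\'ecalage. Model structures are the subject of Section~\ref{S:model} and
relative categories that of Section~\ref{S:inf}.

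\section{Preliminaries}\label{S:prelim}

Fix a commutative unital ring $\kk$. By a \emph{module} we mean a
$\mathbb{Z}\times\mathbb{Z}$-graded $\kk$-module. Elements and bases are
homogeneous. We abbreviate ``right lifting property'' to RLP.

\subsection{Bigraded complexes}\label{SS:cx}

For $s\geq0$, an \emph{$s$-complex} is a module $C$ with a differential $d$ of
bidegree $(-s,1-s)$. We write $Z(C)$, $B(C)$ and $H(C)$ for its cycles,
boundaries and homology. A \emph{disc} is an $s$-complex $D$ with basis
$\{e,de\}$, and its \emph{sphere} is the subcomplex $S$ with basis $\{de\}$.
There is one such pair for each bidegree of $e$. We omit this bidegree from the
notation: a condition or a set of maps involving $D$ or $S$ always ranges over
all bidegrees.

An $s$-complex is a family of ordinary unbounded complexes,
so~\cite[Section 2.3]{Hovey} applies. A chain map has the RLP with respect to
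the maps $0\to D$ if and only if it is surjective, and with respect to the maps
$S\to D$ if and only if it is a surjective quasi-isomorphism. Surjections and
quasi-isomorphisms are the fibrations and weak equivalences of the
\emph{projective} model structure.

The free $s$-complex on a module $M$ is $\cone(M)=M\oplus dM$. It is acyclic,
and $\cone$ is an exact functor. The regrading $(\Tt C)^{p,n}=C^{n,2n-p}$ is an
isomorphism from the category of $s$-complexes to that of $(s+1)$-complexes,
and it commutes with homology.

\subsection{Presentable categories and model categories}

An object $G$ is \emph{finitely presentable} if $\Hom(G,-)$ preserves filtered
colimits. A set of objects is a \emph{strong generator} if maps out of these
objects distinguish parallel morphisms, and a monomorphism $X\to Y$ is
invertible whenever every map from one of these objects to $Y$ factors through
it.

\begin{teo}[{\cite[Theorem 1.11 and Corollary 1.28]{AR}}]\label{T:AR}
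A cocomplete category with a strong generator consisting of finitely
presentable objects is locally finitely presentable, and it is complete.
\end{teo}

For a set of maps $I$, we write $\cl{I}{inj}$ for the maps with the RLP with
respect to $I$, and $\cl{I}{cell}$ for the transfinite composites of pushouts
of maps in $I$. We need the following special case of Kan's recognition
theorem.

\begin{teo}[{\cite[Theorem 2.1.19]{Hovey}}]\label{T:Kan}
In a bicomplete category, let $\Ww$ be a class of maps which contains the
identities, is closed under retracts and satisfies two-out-of-three. Let
$J\subseteq I$ be sets of maps with finitely presentable domains. If
\[
\cl{J}{cell}\subseteq\Ww\qquad\text{and}\qquad
\cl{I}{inj}=\Ww\cap\cl{J}{inj},
\]
then there is a cofibrantly generated model structure with weak equivalences
$\Ww$, generating cofibrations $I$ and generating acyclic cofibrations $J$.
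\end{teo}

\subsection{Relative categories}\label{SS:rel}

We write $\RelCat$ for the category of relative categories with the model
structure of~\cite{BK}, taken in a universe for which our categories are small.
A \emph{Dwyer--Kan adjunction} is an adjunction between relative categories in
which both functors preserve weak equivalences and the unit and counit are weak
equivalences. Both functors are then weak equivalences in $\RelCat$. Indeed,
these are detected by Rezk's classifying diagram
(see~\cite[Section 2]{Meier}), on which a natural weak equivalence induces a
levelwise homotopy.

A \emph{fibration category}~\cite[Definition 3.1]{Meier} is a relative category
with a subcategory of fibrations such that the following hold.
\begin{enumerate}
\item[(F1)] There is a terminal object, and it is fibrant.
\item[(F2)] Isomorphisms are weak equivalences, and those with fibrant codomain
are fibrations.
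\item[(F3)] Weak equivalences satisfy two-out-of-six.
\item[(F4)] The pullback of a fibration along a map between fibrant objects
exists and is a fibration, and likewise for acyclic fibrations.
\item[(F5)] A map with fibrant codomain factors as a weak equivalence followed
by a fibration.
\end{enumerate}
Every model category is a fibration category. A full subcategory is
\emph{homotopically full} if it contains every object weakly equivalent to one
of its objects.

\begin{teo}[{\cite[Theorem 4.13]{Meier}}]\label{T:Meier}
A homotopically full subcategory of a fibration category is fibrant in
$\RelCat$.
\end{teo}

\section{The category of extended spectral sequences}\label{S:espse}

\subsection{Definitions and colimits}

\begin{defi}[\cite{LW}]
An \emph{extended spectral sequence} $X$ consists of $s$-complexes $X_s$, its
\emph{pages}, and module maps $\varphi_{s+1}\colon X_{s+1}\to H(X_s)$, for
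$s\geq0$. A morphism $f\colon X\to Y$ consists of chain maps
$f_s\colon X_s\to Y_s$ with $\varphi_{s+1}f_{s+1}=H(f_s)\varphi_{s+1}$. The
resulting category is $\espse$. The full subcategory $\spse$ of \emph{spectral
sequences} consists of the objects for which every $\varphi_s$ is invertible.
\end{defi}

We drop the subscript on $\varphi$ when it is clear.

\begin{defi}
Let $0\leq r\leq t\leq\infty$, with $r$ finite. A morphism $f$ lies in $\Fib_r$
if $f_0,\dots,f_r$ are surjective. It lies in $\Ww_{r,t}$ if $f_r$ is a
quasi-isomorphism and $f_s$ is an isomorphism for $r<s\leq t$. We put
$\Ee_r=\Ww_{r,r}$ and $\Ee'_r=\Ww_{r,\infty}$.
\end{defi}

The class $\Ww_{r,t}$ consists of the maps inverted by the functors
$X\mapsto H(X_r)$ and $X\mapsto X_s$ for $r<s\leq t$. So it is closed under
retracts and satisfies two-out-of-three and two-out-of-six. For a map of
spectral sequences, $f_{s+1}$ is isomorphic to $H(f_s)$, so every $\Ww_{r,t}$
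restricts to $\Ee_r$ on $\spse$.

\begin{lem}\label{L:colim}
The category $\espse$ has all small colimits, and they are computed pagewise.
\end{lem}

\begin{proof}
Given a diagram $(X^i)$, let $Y_s$ be the colimit of the complexes $X^i_s$.
This is also the colimit of the underlying modules, so the maps
$X^i_{s+1}\to H(X^i_s)\to H(Y_s)$ induce $\varphi\colon Y_{s+1}\to H(Y_s)$. Any
cocone $(X^i\to Y')$ induces unique chain maps $Y_s\to Y'_s$. They commute with
$\varphi$, because this can be checked on each $X^i_{s+1}$.
\end{proof}

\subsection{Lifting against discs and spheres}

\begin{defi}
Let $X\in\espse$. A \emph{witness} for an element $x_s\in X_s$ is a sequence of
cycles $x_j\in Z(X_j)$, for $0\leq j<s$, such that $\varphi(x_{j+1})=[x_j]$ for
all $0\leq j<s$.
\end{defi}

\begin{lem}\label{L:witness}
Let $f\colon X\to Y$ be surjective on all pages below $s$, and let
$x_s\in X_s$. Then every witness for $f(x_s)$ is the image of a witness for
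$x_s$. In particular, taking $Y=0$, every element has a witness.
\end{lem}

\begin{proof}
Let $(y_j)$ be a witness for $y_s=f(x_s)$. We construct $x_j$ by descending
induction. Given $x_{j+1}$ with $f(x_{j+1})=y_{j+1}$, choose a cycle $z\in X_j$
representing $\varphi(x_{j+1})$. Then $[f(z)]=\varphi(y_{j+1})=[y_j]$. As $f_j$
is surjective, $y_j-f(z)=df(a)$ for some $a\in X_j$. Put $x_j=z+da$.
\end{proof}

For an $s$-complex $C$, define $\Kk_sC\in\espse$ as follows. Page $s$ is $C$,
each earlier page is the module $C$ with zero differential, the later pages are
zero, and $\varphi_1,\dots,\varphi_s$ are identity maps. A morphism
$\Kk_sC\to X$ consists of a chain map $g_s\colon C\to X_s$ and module maps
$g_j\colon C\to Z(X_j)$, for $j<s$, with $\varphi g_{j+1}=[g_j]$. Hence, if the
module $C$ has a basis $\mathcal B$, then
\begin{equation}\label{E:maps}
\begin{minipage}{0.8\textwidth}
\itshape a morphism $\Kk_sC\to X$ is a chain map $g\colon C\to X_s$ together
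with a witness for $g(b)$ for each $b\in\mathcal B$.
\end{minipage}
\end{equation}

\begin{prop}\label{P:page}
Let $i\colon C\to C'$ be one of the maps $0\to D$ or $S\to D$ of $s$-complexes,
and let $f\colon X\to Y$ be surjective on all pages below $s$. Then $f$ has the
RLP with respect to $\Kk_s(i)$ if and only if $f_s$ has the RLP with respect
to~$i$.
\end{prop}

\begin{proof}
The map $i$ comes from an inclusion of bases
$\mathcal B\subseteq\mathcal B'$. By~\eqref{E:maps}, a lifting problem for
$\Kk_s(i)$ against $f$ amounts to a lifting problem
$(g\colon C\to X_s,\ g'\colon C'\to Y_s)$ for $i$ against $f_s$, together with
witnesses for the elements $g(b)$, $b\in\mathcal B$, and $g'(b)$,
$b\in\mathcal B'\setminus\mathcal B$. Since witnesses exist, every lifting
problem on page $s$ occurs in this way.

A solution amounts to a solution $h\colon C'\to X_s$ on page $s$, together
with, for each $b\in\mathcal B'\setminus\mathcal B$, a witness for $h(b)$
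lifting the given witness for $g'(b)$. By Lemma~\ref{L:witness}, these exist
for any such $h$.
\end{proof}

\subsection{Detecting injectivity}

Let $\Pp_s\in\espse$ have a sphere $S$ on page $s$ and zero on all other pages.
A morphism $\Pp_s\to X$ is a cycle $x\in X_s$ with $\varphi(x)=0$, the last
condition being omitted when $s=0$.

\begin{lem}\label{L:inj}
Let $f\colon X\to Y$ be a morphism, and suppose that $s=0$ or that $H(f_{s-1})$
is injective. Then $f$ has the RLP with respect to the maps $\Pp_s\to0$ if and
only if $f_s$ is injective.
\end{lem}

\begin{proof}
The lifting property says that any $g\colon\Pp_s\to X$ with $fg=0$ is zero. If
$s>0$ and $x\in\Ker f_s$, then $H(f_{s-1})\varphi(x)=0$ and so $\varphi(x)=0$.
Thus such maps $g$ are exactly the cycles of the complex $\Ker f_s$. A complex
with no non-zero cycles is zero, since for any element $x$ the cycle $dx$
vanishes, and then $x$ is itself a cycle.
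\end{proof}

\subsection{Limits}

\begin{teo}\label{T:lfp}
The objects $\Kk_sD$, $\Kk_sS$ and $\Pp_s$ are finitely presentable, and the
objects $\Kk_sD$, for $s\geq 0$, form a strong generator. Hence $\espse$ is
locally finitely presentable, and in particular bicomplete.
\end{teo}

\begin{proof}
Let $G$ be one of these objects. By the descriptions above, $\Hom(G,X)$ is the
kernel of a natural map between finite sums of components of the modules $X_j$,
$Z(X_j)$ and $H(X_j)$. Filtered colimits are pagewise and are exact in modules,
so $\Hom(G,-)$ preserves them.

By~\eqref{E:maps} and Lemma~\ref{L:witness}, every element of $Y_s$ is in the
image of a map $\Kk_sD\to Y$. So these maps distinguish parallel morphisms, and
a monomorphism $f\colon X\to Y$ through which they all factor is surjective on
every page. Being a monomorphism, $f$ has the RLP with respect to every
$\Pp_s\to0$. By Lemma~\ref{L:inj} and induction on $s$, each $f_s$ is
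bijective, so $f$ is invertible. Now apply Lemma~\ref{L:colim} and
Theorem~\ref{T:AR}.
\end{proof}

\section{Shift and d\'ecalage}\label{S:dec}

\subsection{The shift functor}

Let $\tr_{\geq1}\espse$ be defined like $\espse$, but with pages indexed by
$s\geq1$. Regrading every page gives an isomorphism of categories
$\Tt\colon\espse\to\tr_{\geq1}\espse$. For $A\in\tr_{\geq1}\espse$, let
$\Sigma A\in\espse$ be obtained by adjoining the module $A_1$, with zero
differential, as page $0$ and taking $\varphi_1$ to be the identity. The
\emph{shift functor} of~\cite[Section 6.3]{LW} is $\Shift=\Sigma\Tt$.

A morphism $g\colon\Sigma A\to\Sigma A'$ must have $g_0=g_1$, so $\Shift$ is
fully faithful. It preserves spectral sequences, and
\begin{equation}\label{E:shift}
f\in\Ww_{r,t}\iff\Shift f\in\Ww_{r+1,t+1},\qquad
f\in\Fib_r\iff\Shift f\in\Fib_{r+1}.
\end{equation}

\subsection{The two adjoints}

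\begin{prop}\label{P:dec}
There are adjunctions $\LDec\dashv\Shift\dashv\Dec$ on $\espse$, with the
following properties.
\begin{enumerate}
\item The counit $\Shift\Dec X\to X$ lies in $\Ee'_1$, and
$\Dec(\Fib_{r+1})\subseteq\Fib_r$.
\item If $\varphi_1\colon X_1\to H(X_0)$ is injective, the unit
$X\to\Shift\LDec X$ lies in $\Ee'_1$.
\item All three functors preserve spectral sequences.
\end{enumerate}
\end{prop}

\begin{proof}
We construct adjoints $\Ll\dashv\Sigma\dashv\Rr$ and put $\LDec=\Tt^{-1}\Ll$
and $\Dec=\Tt^{-1}\Rr$.

For the right adjoint, let $N$ be the $1$-complex of triples $(x,u,v)$, where
$x\in X_1$ and $u,v\in Z(X_0)$ are witnesses for $x$ and $dx$ respectively,
with $d(x,u,v)=(dx,v,0)$. The projection $\rho\colon N\to X_1$ is surjective.
Its kernel consists of the triples $(0,u,v)$ with $u,v\in B(X_0)$, so it is
acyclic, and $\rho$ is a quasi-isomorphism. Put
\[
\Rr X=(N,X_2,X_3,\dots),\quad\text{with structure maps }
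H(\rho)^{-1}\varphi_2,\ \varphi_3,\ \varphi_4,\dots.
\]
Pages $0$ and $1$ of a morphism $\Sigma A\to X$ are a module map
$g_0\colon A_1\to Z(X_0)$ and a chain map $g_1\colon A_1\to X_1$ with
$[g_0]=\varphi_1g_1$. Such pairs correspond bijectively to chain maps
$h\colon A_1\to N$, by $h(a)=(g_1a,g_0a,g_0da)$. Since $\rho h=g_1$, the
conditions relating $g_2$ to $g_1$ and to $h$ are equivalent. Thus
$\Sigma\dashv\Rr$. The counit is $\rho$ on page $1$ and the identity on later
pages. If $f_0$ and $f_1$ are surjective, then so is the map induced by $f$ on
$N$, by Lemma~\ref{L:witness}. This proves (1).

For the left adjoint, let $\psi\colon X_1\to X_0/B(X_0)$ be $\varphi_1$
followed by the inclusion of $H(X_0)$. Let $L$ be the pushout of $1$-complexes
\[
\cone(X_0/B(X_0))\xleftarrow{\ \cone(\psi)\ }\cone(X_1)\longrightarrow X_1,
\]
where the second map extends the identity of $X_1$. Write
$\iota\colon X_1\to L$ for the canonical map, and put
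\[
\Ll X=(L,X_2,X_3,\dots),\quad\text{with structure maps }
H(\iota)\varphi_2,\ \varphi_3,\ \varphi_4,\dots.
\]
Pages $0$ and $1$ of a morphism $X\to\Sigma A$ are a module map
$g_0\colon X_0/B(X_0)\to A_1$ and a chain map $g_1\colon X_1\to A_1$ with
$g_0\psi=g_1$. Such pairs correspond bijectively to chain maps
$h\colon L\to A_1$. Since $h\iota=g_1$, the conditions on $g_2$ are again
equivalent. Thus $\Ll\dashv\Sigma$. The unit is $\iota$ on page $1$ and the
identity on later pages. If $\varphi_1$ is injective, so is $\cone(\psi)$. Its
pushout $\iota$ is then injective with acyclic cokernel $\cone(\Coker\psi)$,
and so is a quasi-isomorphism. This proves (2).

Part (3) is read off from the structure maps of $\Rr X$ and $\Ll X$.
\end{proof}

By uniqueness of adjoints, these are the functors $\Dec$ and $\LDec$
of~\cite{LW}.

\section{Model category structures on extended spectral sequences}
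\label{S:model}

\subsection{The main theorem}\label{SS:main}

For $0\leq r\leq t\leq\infty$, with $r$ finite, consider the sets of morphisms
\begin{align*}
J_r&=\{0\to\Kk_sD\}_{0\leq s\leq r},\\
I_{r,t}&=\{0\to\Kk_sD\}_{0\leq s\leq t}\ \cup\ \{\Kk_rS\to\Kk_rD\}\ \cup\
\{\Pp_s\to0\}_{r<s\leq t},
\end{align*}
where $s$ runs over integers.

\begin{teo}\label{T:main}
There is a combinatorial model structure $\espse_{r,t}$ on $\espse$ with
fibrations $\Fib_r$ and weak equivalences $\Ww_{r,t}$. It has generating
cofibrations $I_{r,t}$ and generating acyclic cofibrations $J_r$.
\end{teo}

\begin{proof}
We apply Theorem~\ref{T:Kan}. We have $J_r\subseteq I_{r,t}$, and
Theorem~\ref{T:lfp} gives local presentability, bicompleteness and finite
presentability of the domains. Two conditions remain.

A map in $\cl{J_r}{cell}$ is an inclusion $X\to X\oplus E$, where $E$ is a
direct sum of objects $\Kk_sD$ with $s\leq r$. Page $r$ of $E$ is acyclic and
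its later pages are zero. So $\cl{J_r}{cell}\subseteq\Ww_{r,t}$.

By Proposition~\ref{P:page} and induction on $s$, a map $f$ has the RLP with
respect to $\{0\to\Kk_sD\}_{s\leq t}$ if and only if $f_s$ is surjective for
all $s\leq t$. Taking $t=r$ gives $\cl{J_r}{inj}=\Fib_r$. Now suppose that
$f_s$ is surjective for all $s\leq t$. By Proposition~\ref{P:page}, $f$ has the
RLP with respect to the maps $\Kk_rS\to\Kk_rD$ if and only if $f_r$ is a
quasi-isomorphism. Suppose that this holds too. By Lemma~\ref{L:inj} and
induction on $s$, starting at $r+1$, the map $f$ has the RLP with respect to
$\{\Pp_s\to0\}_{r<s\leq t}$ if and only if $f_s$ is bijective for $r<s\leq t$.
Altogether, $\cl{I_{r,t}}{inj}=\Ww_{r,t}\cap\Fib_r$.
\end{proof}

The case $t=\infty$ is the model category $\espse'_r$
of~\cite[Theorem 7.3.6]{LW}, and the case $t=r$ is the model category
$\espse_r$ of~\cite[Theorem 7.2.1]{LW}. For every $t$, all objects are fibrant,
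and the fibrations and weak equivalences between spectral sequences are those
of the almost Brown category of~\cite[Theorem 5.3.1]{LW24}.

\subsection{Comparison of model structures}

\begin{prop}\label{P:compare}
\leavevmode
\begin{enumerate}
\item The adjunction $\Shift\dashv\Dec$ is a Dwyer--Kan adjunction between
$(\espse,\Ww_{r,t})$ and $(\espse,\Ww_{r+1,t+1})$.
\item Both $\Shift\dashv\Dec$ and $\LDec\dashv\Shift$ are Quillen equivalences
between $\espse_{r,t}$ and $\espse_{r+1,t+1}$.
\item Each $\espse_r$ is Quillen equivalent to the projective model structure
on $0$-complexes.
\item The identity $\espse'_r\to\espse_r$ is a right Bousfield localization and
is not a Quillen equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The unit is invertible because $\Shift$ is fully faithful, and the counit
lies in $\Ee'_1\subseteq\Ww_{r+1,t+1}$. By~\eqref{E:shift}, $\Shift$ preserves
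and reflects weak equivalences. If $f$ is a weak equivalence, so is
$\Shift\Dec f$ by two-out-of-three, and hence so is $\Dec f$.

(2) The right adjoints $\Dec$ and $\Shift$ preserve fibrations, by
Proposition~\ref{P:dec} and~\eqref{E:shift}. By (1) they preserve weak
equivalences and induce equivalences of homotopy categories. This suffices,
by~\cite[Proposition 1.3.13]{Hovey}.

(3) By (2) we may take $r=0$. The functor $X\mapsto X_0$ preserves fibrations
and is right adjoint to $\Kk_0$. The unit is the identity and the counit is the
identity on page $0$. So this is a Dwyer--Kan adjunction, and a Quillen
equivalence as in (2).

(4) The two structures have the same fibrations, and $\Ee'_r\subseteq\Ee_r$.
The map $0\to\Pp_{r+1}$ goes from a cofibrant object to a fibrant one, and lies
in $\Ee_r$ but not in $\Ee'_r$.
\end{proof}

\section{Infinity-categorical interpretation}\label{S:inf}

\subsection{The infinity-category of spectral sequences}

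\begin{lem}\label{L:full}
Let $f\colon X\to Y$ lie in $\Ee'_r$ and let $s>r$. Then $\varphi_s^X$ is
invertible if and only if $\varphi_s^Y$ is.
\end{lem}

\begin{proof}
We have $\varphi_s^Yf_s=H(f_{s-1})\varphi_s^X$, where $f_s$ and $H(f_{s-1})$
are invertible.
\end{proof}

We can now deduce the theorem of~\cite[Section 8]{LW}.

\begin{teo}\label{T:relcat}
The relative categories $(\spse,\Ee_0)$ and $(\espse,\Ee'_r)$, for $r\geq0$,
are fibrant in $\RelCat$. The following adjunctions, and their iterates, are
Dwyer--Kan adjunctions and hence weak equivalences in $\RelCat$:
\begin{enumerate}
\item $\Shift\dashv\Dec$, between $(\espse,\Ee'_r)$ and $(\espse,\Ee'_{r+1})$;
\item $\LDec\dashv\Shift$ and $\Shift\dashv\Dec$, between $(\spse,\Ee_r)$ and
$(\spse,\Ee_{r+1})$.
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma~\ref{L:full}, $\spse$ is homotopically full in $\espse'_0$. So the
first statement follows from Theorems~\ref{T:main} and~\ref{T:Meier}. The
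adjunction $\Shift\dashv\Dec$ is dealt with by
Proposition~\ref{P:compare}(1), and it restricts to $\spse$ by
Proposition~\ref{P:dec}(3). For $\LDec\dashv\Shift$ on $\spse$, the counit is
invertible and the unit lies in $\Ee'_1\subseteq\Ee'_{r+1}$ by
Proposition~\ref{P:dec}(2). It follows from two-out-of-three
and~\eqref{E:shift} that $\LDec$ preserves weak equivalences. Finally,
Dwyer--Kan adjunctions are closed under composition.
\end{proof}

\subsection{Fibrancy for every page}

For $r\geq1$, the subcategory $\spse$ is not homotopically full in $\espse'_r$,
since the maps in $\Ee'_r$ are unconstrained below page $r$. We get round this
by passing to a smaller fibration category, in which not every object is
fibrant.

\begin{teo}\label{T:allr}
For every $r\geq0$, the relative category $(\spse,\Ee_r)$ is fibrant in
$\RelCat$.
\end{teo}

\begin{proof}
Let $\Mcat_r$ be the full subcategory of $\espse$ on the objects for which
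$\varphi_1,\dots,\varphi_r$ are invertible, with weak equivalences $\Ee'_r$. By
Lemma~\ref{L:full}, $\spse$ is homotopically full in $\Mcat_r$. So by
Theorem~\ref{T:Meier} it is enough to make $\Mcat_r$ a fibration category.

We first show, by induction on $r$, that for $X\in\Mcat_r$ the unit
$\eta\colon X\to\Shift^r\LDec^rX$ lies in $\Ee'_r$. For $r=0$ it is the
identity. For $r\geq1$ it is the composite
\[
X\longrightarrow\Shift\LDec X\longrightarrow
\Shift\bigl(\Shift^{r-1}\LDec^{r-1}(\LDec X)\bigr).
\]
The first map lies in $\Ee'_1\subseteq\Ee'_r$ by Proposition~\ref{P:dec}(2).
Lemma~\ref{L:full}, applied to this map, shows that $\LDec X\in\Mcat_{r-1}$. So
the second map lies in $\Ee'_r$ by the induction hypothesis
and~\eqref{E:shift}.

Let $\Ccat_r\subseteq\Mcat_r$ be the essential image of
$\Shift^r\colon\espse\to\espse$. It is a full reflective subcategory of
$\espse$, so it is closed under limits. Take as fibrations of $\Mcat_r$ the
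maps in $\Fib_r$ between objects of $\Ccat_r$, together with all identities.
The fibrant objects are then those of $\Ccat_r$, and (F1)--(F3) hold. For (F4),
the pullback formed in $\espse$ lies in $\Ccat_r$, and fibrations and acyclic
fibrations are stable under pullback in the model category $\espse'_r$. For
(F5), a map $X\to\Shift^rY$ with $X\in\Mcat_r$ has the form
$\Shift^r(g)\circ\eta$. Write $g=pi$ in $\espse'_0$, with $i$ a weak
equivalence and $p$ a fibration. By~\eqref{E:shift}, $\Shift^r(i)\circ\eta$ is
a weak equivalence and $\Shift^r(p)$ is a fibration of $\Mcat_r$, as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally presentable and accessible categories}.
London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BK}
C.~Barwick and D.~M. Kan.
Relative categories: another model for the homotopy theory of homotopy
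theories.
\emph{Indag. Math.} 23:42--68, 2012.

\bibitem{CELW}
J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse.
Model category structures and spectral sequences.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 150:2815--2848, 2020.

\bibitem{Del}
P.~Deligne.
Th\'eorie de Hodge, II.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 40:5--57, 1971.

\bibitem{Hovey}
M.~Hovey.
\emph{Model categories}.
Math. Surveys Monogr. 63, American Mathematical Society, 1999.

\bibitem{LW24}
M.~Livernet and S.~Whitehouse.
Homotopy theory of spectral sequences.
\emph{Homology Homotopy Appl.} 26(1):69--86, 2024.

\bibitem{LW}
M.~Livernet and S.~Whitehouse.
Spectral sequences via linear presheaves.
arXiv:2406.02777.

\bibitem{Meier}
L.~Meier.
Fibration categories are fibrant relative categories.
\emph{Algebr. Geom. Topol.} 16:3271--3300, 2016. arXiv:1503.02036.

\end{thebibliography}

\end{document}
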